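\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\ka}{\kappa^{(\alpha)}}
\newcommand{\kb}{\kappa^{\square}}

\title{\bf Minimax mean estimation in spatial functional data}
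\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax sup-norm risk, up to constant factors, for estimating the mean of spatially dependent curves observed at random times. For a mean common to all sites, the result holds for every configuration of sites, every allocation of measurements and every positive semidefinite bound on the spatial covariance. The risk is described by a quadratic program, whose solution provides both optimal spline weights and a least favorable Gaussian field. In the setting of Dette and Hu (2026), this removes a polynomial remainder term, lowers the required mixing exponent from $2d$ to the sharp threshold $d$, and supplies the lower bound left open there. We also obtain exact rates under long-range dependence. Joint sub-Gaussianity cannot be dispensed with, and we find the polynomially slower minimax rate that holds without it. For a spatially varying mean, the known tensor-product rate is not minimax on its own smoothness class. A sparse-grid estimator attains a faster rate, which we show to be optimal, including logarithmic factors.
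\end{abstract}

\section{Introduction}\label{sec:intro}

A monitoring network can be enlarged by covering more ground, by adding stations between existing ones, or by measuring more often. These options are not interchangeable, since neighboring stations record similar curves. Upper bounds for particular estimators indicate their relative value, but leave a basic question unanswered: {\it How accurately can the mean be estimated, by any method, from a given configuration of dependent sites and measurements?}

For independent curves, \citet{CaiYuan} found the minimax $L^2$-rate and its transition from sparse to dense sampling. \citet{ZW16,ZW18} studied unequal numbers of measurements and the corresponding choice of weights, and \citet{PS} give recent non-asymptotic $L^2$-results for sparse designs. Optimal sup-norm rates are due to \citet{BHH} for synchronous designs. For random times, \citet[Theorem~3.2]{ChangHu} obtained the exact sup-norm rate for independent, identically distributed and equally sampled curves with values in a compact part of a manifold.

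For spatially dependent curves, \citet{HK} related the consistency of the sample mean to the geometry of the sites. The work closest to ours is \citet{DH}, henceforth DH, whose model we adopt. At sites $S_1,\dots,S_n\in\R^d$ one observes the times $T_{ij}\in[0,1]$ and
\begin{equation}\label{eq:model}
Y_{ij}=m_i(T_{ij})+X_i(T_{ij})+\sigma_i(T_{ij})\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le N_i,
\end{equation}
where $X_i=X(S_i,\cdot)$ is a centered random curve. DH assume lattice-like sites, a jointly sub-Gaussian field, and pairwise beta-mixing with exponent $\alpha>2d$. Let $m_i\equiv m$ have smoothness $q$, let $V$ be the volume of the domain, and put $N=\sum_iN_i$. Their main result, Theorem~3.6, bounds the sup-norm error of a pooled spline with $J$ knots by a quantity of order
\begin{equation}\label{eq:DH}
J^{-q}+\sqrt{\Big(\frac JN+\frac1{m_{\rm eff}}\Big)\log J}+\frac{J(J+m_{\rm eff})^{2d/\alpha}\log J}{V},
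\end{equation}
where $m_{\rm eff}\gtrsim V$ is an effective number of curves. Because of the last term, \eqref{eq:DH} can reach $V^{-1/2}$, up to logarithms, only if $q>1$ and $\alpha\ge4dq/(q-1)$. For $d=q=2$ this means $\alpha\ge16$. DH leave matching lower bounds as an open problem.

Our main contribution is the minimax rate for every design (Theorem~\ref{thm:main}). If the covariance between sites $i$ and $k$ is bounded by $\kappa_{ik}$, for a positive semidefinite matrix $\kappa$, the rate is
\[
\inf_{J\ge2}\Big\{J^{-q}+\sqrt{v_\kappa(J)\log J}\Big\},\qquad
v_\kappa(J)=\min_{w}\Big\{J\sum_i\frac{w_i^2}{N_i}+w^\top\kappa w\Big\},
\]
where $w$ ranges over probability vectors. For the balanced designs of DH and every mixing exponent $\alpha>d$, the minimax rate is $(\log N/N)^{q/(2q+1)}+(\log V/V)^{1/2}$, and their pooled estimator attains it.

We then examine the remaining hypotheses. Theorem~\ref{thm:regular} treats all $\alpha>0$. Theorem~\ref{thm:nojoint} shows that without joint sub-Gaussianity the term $(\log V/V)^{1/2}$ becomes $V^{-q/(2q+1)}$. Theorems~\ref{thm:local} and~\ref{thm:surface} give minimax rates for spatially varying means. For $d=2$ and smoothness two in space and time, the observation-level rate $N^{-2/7}$ of DH improves to the optimal $N^{-1/3}\log N$ under the same smoothness assumption. All proofs are in the supplementary material at the end of the paper.

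\section{Statistical framework and methodology}\label{sec:framework}

The sites and the counts $N_i\ge1$ are deterministic. Each $X_i$ is jointly measurable with respect to the $\sigma$-field that it generates and the Borel sets of $[0,1]$.

\begin{assumption}[Time design]\label{ass:time}
The $T_{ij}$ are i.i.d.\ with a density $f_T$ such that $c_f\le f_T\le C_f$, where $0<c_f\le1\le C_f$. The $\varepsilon_{ij}$ are i.i.d.\ with mean zero and variance one. The times, the errors and the field are mutually independent.
\end{assumption}

Theorems~\ref{thm:upper}, \ref{thm:main} and~\ref{thm:local} need no assumption on the sites or counts. The other results concern the balanced designs of DH.

\begin{assumption}[Regular design]\label{ass:regular}
The domain is $\prod_{r=1}^d[0,L_r]$, with volume $V=L^d$, sides $L_r\asymp L$, and $L$ sufficiently large. Each cell of a cubic lattice of mesh $\delta\lesssim1$ that meets the domain contains exactly one site, and this site lies in the domain. Moreover, $N_i\asymp N/n$ for all $i$.
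\end{assumption}

Put $\pi_i=N_i/N$. Under Assumption~\ref{ass:regular}, counting cells shows that an axis-parallel rectangle $A$ with sides at least one has $\pi$-mass $O(|A|/V)$. The mass is of order exactly $|A|/V$ if $A$ lies in the domain and its sides exceed a large constant.

For an integer $r\ge0$ and $\nu\in(0,1]$, the norm of $C^{r,\nu}$ is the sum of the sup-norms of the derivatives of order at most $r$ and the $\nu$-H\"older seminorms of those of order $r$. We fix integers $q_m,q_u\ge0$, exponents $\nu_m,\nu_u\in(0,1]$ and $H>0$, and write
\[
q=q_m^*=q_m+\nu_m,\qquad q_u^*=q_u+\nu_u,\qquad \cH=\{m:\|m\|_{C^{q_m,\nu_m}[0,1]}\le H\}.
\]

\subsection{Stationary mean}

Suppose that $m_i\equiv m\in\cH$. Let $B=(B_a)_{a\le J+p}$ be the normalized B-splines of fixed order $p\ge q+1$ on a quasi-uniform mesh with $J\ge2$ interior knots. For a probability vector $w\in\R^n$, set
\begin{equation}\label{eq:est}
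\hat m_{J,w}=B^\top\hat b,\qquad
\hat b=\operatorname*{arg\,min}_b\sum_{i=1}^n\frac{w_i}{N_i}\sum_{j=1}^{N_i}\{Y_{ij}-B(T_{ij})^\top b\}^2 .
\end{equation}
The choice $w=\pi$ gives the pooled estimator of DH. A least-squares fit that is not unique is set to zero. When bounding expected losses, we truncate the final estimator to $[-H,H]$.

Call a symmetric matrix $\kappa$ with entries in $[0,1]$ and unit diagonal an {\it envelope}. For a positive semidefinite envelope, we choose $w$ to attain
\begin{equation}\label{eq:v}
v_\kappa(J)=\min\Big\{J\sum_i\frac{w_i^2}{N_i}+w^\top\kappa w:\ w_i\ge0,\ \sum_iw_i=1\Big\}.
\end{equation}
Two envelopes are of particular interest. With $Q_i$ the cube of the integer lattice that contains $S_i$, they are
\[
\ka_{ik}=(1+\|S_i-S_k\|)^{-\alpha},\qquad \kb_{ik}=\one\{Q_i=Q_k\}.
\]
Both are positive semidefinite, the first as a mixture of exponential covariance matrices. If $N(Q)=\sum_{S_i\in Q}N_i$, then
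\begin{equation}\label{eq:vbox}
\frac1{v_{\kb}(J)}=\sum_Q\frac{N(Q)}{J+N(Q)},\qquad w_i=\frac{v_{\kb}(J)N_i}{J+N(Q_i)}.
\end{equation}
Indeed, all partial derivatives of the convex objective agree at these weights. With one site per cube, they are essentially the weights of \citet{ZW18}.

\subsection{Locally stationary mean}

Let $U_i\in[0,1]^d$ be the sites after the domain is rescaled to the unit cube. Suppose that
\begin{equation}\label{eq:locstat}
\max_i\|m_i-M(U_i,\cdot)\|_\infty\le\Delta
\end{equation}
for a surface $M$ and some $\Delta\in[0,H]$. DH take $\Delta\asymp L^{-1}$.

\subsubsection{Locally weighted estimator}

To estimate $M(u,\cdot)$, we restrict \eqref{eq:v} to weights supported on $\{i:\|U_i-u\|\le J^{-q/\nu_u}\}$ and insert the minimizer in \eqref{eq:est}. The restricted minimum is denoted by $v_{\kappa,u}(J)$. It is infinite if there is no such site.

\subsubsection{Sparse-grid estimator}

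Let $\mathbb U_j$ consist of the functions on $[0,1]^d$ that are polynomials of degree at most $q_u$ on each dyadic cube of side $2^{-j}$. Define $\mathbb T_k$ on $[0,1]$ in the same way, with degree $q_m$. Let $\hat M_{j,k}$ be the ordinary least-squares fit of all observations in $\mathbb U_j\otimes\mathbb T_k$, and put $\hat M_{-1,k}=0$. For integers $k_0\ge\dots\ge k_{j_1}\ge0$, define
\begin{equation}\label{eq:sg}
\hat M=\sum_{j=0}^{j_1}\big(\hat M_{j,k_j}-\hat M_{j-1,k_j}\big).
\end{equation}
Thus fine spatial detail is paired with coarse temporal resolution. This is the combination technique of \citet{Smolyak} and \citet{GSZ}; see \citet{Neumann} for the statistical use of mixed smoothness.

\section{Theoretical guarantees}\label{sec:theory}

We use the tail conditions of DH, together with either of two dependence conditions.

\begin{assumption}[Tails]\label{ass:tails}
(a) The quantities $\|X_i(t)\|_{\psi_2}$, $\|\varepsilon_{ij}\|_{\psi_2}$ and $|\sigma_i(t)|$ are at most $K_0$.
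(b) Every finite linear combination $Z$ of the variables $X_i(t)$ satisfies $\|Z\|_{\psi_2}\le K_0(\Var Z)^{1/2}$.
\end{assumption}

\begin{assumption}[Covariance envelope]\label{ass:cov}
For all $i,k,t,t'$, $|\Cov\{X_i(t),X_k(t')\}|\le K_1\kappa_{ik}$.
\end{assumption}

\begin{assumption}[Pairwise beta-mixing]\label{ass:beta}
For $i\ne k$, the beta-mixing coefficient of $\sigma(X_i)$ and $\sigma(X_k)$ satisfies $\beta_{ik}\le C_\beta(1+\|S_i-S_k\|)^{-\alpha}$.
\end{assumption}

Let $\cC(\kappa)$ be the class of specifications of $(X,f_T,\sigma,\varepsilon)$ that satisfy Assumptions~\ref{ass:time}, \ref{ass:tails} and~\ref{ass:cov}. Replacing Assumption~\ref{ass:cov} by Assumption~\ref{ass:beta} gives the class $\cB_\alpha$, which DH consider for $\alpha>2d$. In the subclass $\cB_\alpha^=$, all curves have the same covariance function, as they do for a stationary field. In the larger class $\cB_\alpha^-$, Assumption~\ref{ass:tails}(b) is omitted.

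The constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $d$, $\alpha$, the smoothness and spline parameters, and the constants in the assumptions. In particular, they do not depend on $n$, the sites, the counts or $\kappa$. For the lower bounds, $K_0$, $K_1$ and $C_\beta$ must exceed a constant depending only on $d$ and $\alpha$.

\subsection{Stationary mean}

We start with a bound for arbitrary weights. It allows the means to differ slightly, which is needed in Section~\ref{sec:local}.

\begin{theorem}[Weighted splines]\label{thm:upper}
Let Assumptions~\ref{ass:time}, \ref{ass:tails} and~\ref{ass:cov} hold for an arbitrary envelope $\kappa$. Let $m\in\cH$, and suppose that $\|m_i-m\|_\infty\le\Delta$ whenever $w_i>0$. Put $\gamma=J\max_iw_i/N_i$ and $\theta=\max_{i:w_i>0}(\kappa w)_i$. For $1\le x\le c/\gamma$, with probability at least $1-CJe^{-x}$,
\[
\|\hat m_{J,w}-m\|_\infty\le C\Big\{\Delta+J^{-q}+\sqrt{(\gamma+\theta)x}+\gamma x^{3/2}\Big\}.
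\]
\end{theorem}

Under the hypotheses of Theorem~3.6 of DH, take $w=\pi$, $x=2\log J$ and $\kappa_{ik}=\beta_{ik}^{1/2}$ for $i\ne k$, which is permitted by Lemma~\ref{lem:cov}. Then $\gamma=J/N$ and $\theta\lesssim1/m_{\rm eff}$. Hence the last term of \eqref{eq:DH} is replaced by the smaller term $J(\log J)^{3/2}/N$. It can be deleted when $J\log^2J\lesssim N$, which holds for the rate-optimal choices of $J$ below.

For a class $\cP$, write $\cR(\cP)=\inf_{\hat m}\sup_{m\in\cH,\,P\in\cP}\E\|\hat m-m\|_\infty$, where the infimum is over all estimators. Put
\[
r(\kappa)=\inf_{J\ge2}\Big\{J^{-q}+\sqrt{v_\kappa(J)\log J}\Big\}.
\]

\begin{theorem}[Minimax rate for every design]\label{thm:main}
Let the sites and counts be arbitrary.
\begin{enumerate}
\item[(i)] For every positive semidefinite envelope, $\cR(\cC(\kappa))\asymp r(\kappa)$.
\item[(ii)] For every $\alpha>d$, $\cR(\cB_\alpha)\asymp\cR(\cB_\alpha^=)\asymp r(\kb)$.
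\end{enumerate}
The rates are attained by \eqref{eq:est} with the weights from \eqref{eq:v} and \eqref{eq:vbox}, respectively. The lower bounds hold already for Gaussian fields and errors.
\end{theorem}

By (ii), the effective sample size at temporal resolution $J$ is of order $\sum_Q\min\{1,N(Q)/J\}$. A unit cube is therefore saturated by $J$ measurements, however they are divided among its sites. In general, $1/v_\kappa(J)$ is a capacity. The duality behind our lower bound is familiar from the large deviations of Gaussian fields \citep{AMS,MS}.

For regular designs the rate is explicit. For $R\ge2$, let
\[
e_\alpha(R)=\begin{cases}R^{-d},&\alpha>d,\\ R^{-d}\log R,&\alpha=d,\\ R^{-\alpha},&0<\alpha<d,\end{cases}
\qquad
r_\alpha=\Big(\frac{\log N}N\Big)^{q/(2q+1)}+\sqrt{e_\alpha(L)\log L}.
\]

\begin{theorem}[All dependence exponents]\label{thm:regular}
Let Assumption~\ref{ass:regular} hold.
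\begin{enumerate}
\item[(i)] For every $\alpha>0$, $\cR(\cC(\ka))\asymp\cR(\cB^=_\alpha)\asymp r_\alpha$. For $\alpha>d$, also $\cR(\cB_\alpha)\asymp r_\alpha$. The pooled estimator with $J=\lceil r_\alpha^{-1/q}\rceil$ attains these rates.
\item[(ii)] For $\alpha\le d$, $r_\alpha\lesssim\cR(\cB_\alpha)\lesssim r_\alpha\sqrt{\log L}$. If $N_i\equiv1$ and $\alpha<2qd/(2q+1)$, then $\cR(\cB_\alpha)\gtrsim r_\alpha(\log L)^{\alpha/(2d)}$.
\end{enumerate}
\end{theorem}

Thus the curve-level rate $(\log V/V)^{1/2}$ holds precisely for $\alpha>d$. In that range the phase transition occurs at
\[
N/n\asymp\delta^d(V/\log V)^{1/(2q)}.
\]
This confirms that the boundary proposed by DH is intrinsic, and determines its logarithmic factor. Part (ii) shows that, under long-range mixing, the common covariance function cannot be omitted from (i).

Omitting joint sub-Gaussianity has a much larger effect.

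\begin{theorem}[Marginal tails only]\label{thm:nojoint}
Under Assumption~\ref{ass:regular}, for every $\alpha>d$,
\[
\cR(\cB_\alpha^-)\asymp(\log N/N)^{q/(2q+1)}+V^{-q/(2q+1)}.
\]
The pooled estimator attains this rate. The lower bound holds already for bounded fields whose curves in different unit cubes are pairwise independent.
\end{theorem}

In this class, measurements beyond $N\asymp V\log V$ do not improve the rate. The polynomial gain from dense sampling is therefore not a consequence of pairwise mixing alone.

\subsection{Locally stationary mean}\label{sec:local}

For a class $\cM$ of surfaces and a nonempty set $\cU\subset[0,1]^d$, let $\cR_\cU(\cM,\cP)$ be the minimax risk for the loss $\sup_{u\in\cU,\,t\in[0,1]}|\hat M(u,t)-M(u,t)|$. The worst case is taken over $M\in\cM$, all means satisfying \eqref{eq:locstat}, and $P\in\cP$.

\subsubsection{Locally weighted estimator}

Let $\cM_1$ consist of the surfaces with $M(u,\cdot)\in\cH$ and $|M(u,t)-M(u',t)|\le H\|u-u'\|^{\nu_u}$. This is the smoothness that DH require for their kernel estimator.

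\begin{theorem}[Local minimax rate for every design]\label{thm:local}
For arbitrary sites and counts, every $\cU$ and every positive semidefinite envelope,
\[
\cR_\cU(\cM_1,\cC(\kappa))\asymp\Delta+\min\Big[1,\ \inf_{J\ge2}\Big\{J^{-q}+\sup_{u\in\cU}\sqrt{v_{\kappa,u}(J)\log J}\Big\}\Big].
\]
The same holds for $\cB_\alpha$, $\alpha>d$, with $\kappa=\kb$ on the right-hand side.
\end{theorem}

The theorem covers a single location as well as the whole cube, including its boundary.

\subsubsection{Sparse-grid estimator}

Let $\cM_2$ consist of the surfaces with continuous derivatives $\partial_u^\beta\partial_t^lM$ for $|\beta|\le q_u$ and $l\le q_m$, such that, for all these $\beta,l$ and all $u,t$,
\begin{equation}\label{eq:mixed}
\|\partial_t^lM(\cdot,t)\|_{C^{q_u,\nu_u}}\le H,\qquad\|\partial_u^\beta M(u,\cdot)\|_{C^{q_m,\nu_m}}\le H.
\end{equation}
This is Assumption~3.14 of DH with a fixed radius. Define
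\[
\tau=\max\Big\{\frac d{q_u^*},\ \frac1{q_m^*},\ \frac{d\nu_m+\nu_u}{q_u^*q_m^*-q_uq_m}\Big\},\qquad
\chi=\{e_\alpha(L)\log L\}^{q_u^*/(2q_u^*+\min(\alpha,d))}.
\]
Put $\iota=1$ if $q_u^*=dq_m$ or $q_u=dq_m^*$, and $\iota=0$ otherwise. Let
\[
\varrho(N)=\begin{cases}(\log N/N)^{1/(2+\tau)},&\iota=0,\\ N^{-1/(2+\tau)}\log N,&\iota=1.\end{cases}
\]

\begin{theorem}[Minimax rate for the surface]\label{thm:surface}
Let Assumption~\ref{ass:regular} hold. If $\cP=\cC(\ka)$ with $\alpha>0$, or $\cP=\cB_\alpha$ with $\alpha>d$, then
\[
\cR_{[0,1]^d}(\cM_2,\cP)\asymp\Delta+\varrho(N)+\chi.
\]
The rate is attained by \eqref{eq:sg} with the levels specified in \eqref{eq:levels}.
\end{theorem}

Corollary~3.17 of DH has $d/q_u^*+1/q_m^*$ in place of $\tau$, which is strictly larger unless $q_u=q_m=0$. The difference moves the phase transition. For example, let $\alpha>d=2$ and $q_u^*=q_m^*=2$. The minimax rate is then $\Delta+N^{-1/3}\log N+(\log V/V)^{1/3}$, so the dense regime begins at $N\asymp V\log^2V$ rather than near $V^{7/6}$. If $\alpha>d$ and $q_u^*<dq_m$, then $\tau=d/q_u^*$ and $\varrho(N)\lesssim\chi$. In that case one measurement per site already gives the dense rate.

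\section{Concluding remarks}

One quadratic program describes the information in an arbitrary spatial sampling design. It gives the optimal weights, and its optimality conditions give a field that no estimator can handle at a better rate. Two limitations remain. Our tuning parameters depend on the smoothness and on the dependence class, and we have not studied adaptation. Also, for $\alpha\le d$ and curves with unequal covariance functions, the risk over $\cB_\alpha$ is determined only up to a factor $\sqrt{\log L}$.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\renewcommand{\theHsection}{supp.\arabic{section}}
\section*{Supplementary materials}

\section{Technical lemmas}

Bernstein's inequality is used in the following form \citep[Theorem~2.10]{BLM}. If independent variables satisfy $\sum_l\E|Z_l|^r\le r!\,s^2b^{r-2}$ for all integers $r\ge2$, then $|\sum_l(Z_l-\E Z_l)|\le C(s\sqrt x+bx)$ with probability at least $1-2e^{-x}$.

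DH bound their scores by conditioning on the field. We condition on the observation times instead.

\begin{lemma}\label{lem:score}
Let Assumptions~\ref{ass:time}, \ref{ass:tails} and~\ref{ass:cov} hold. For deterministic measurable functions $g_i$ and $T\sim f_T$, put $y_i=N_i\E|g_i(T)|$ and
\[
\Xi=\sum_{i,j}g_i(T_{ij})\{Y_{ij}-m_i(T_{ij})\},\qquad I=\sum_iN_i\int g_iX_if_T .
\]
Suppose that $\max_i\|g_i\|_\infty\le\gamma$, $\sum_iN_i\E g_i(T)^2\le\gamma$, $y^\top\kappa y\le\theta$, and $(\kappa y)_i\le\theta$ whenever $y_i>0$. For $x\ge1$, with probability at least $1-Ce^{-x}$,
\[
|I|\le C\sqrt{\theta x},\qquad|\Xi-I|\le C\big(\sqrt{\gamma x}+\sqrt{\gamma\theta}\,x+\gamma x^{3/2}\big).
\]
If $\gamma x\lesssim1$, these bounds give $|\Xi|\lesssim\sqrt{(\gamma+\theta)x}+\gamma x^{3/2}$.
\end{lemma}

\begin{proof}
Let $\mathbb H$ be the closed span of the $X_i(t)$ in $L^2$. By Fatou's lemma, Assumption~\ref{ass:tails}(b) extends to all of $\mathbb H$. A jointly measurable process is jointly measurable with respect to a countably generated sub-$\sigma$-field. Hence $\mathbb H$ is separable, and Fubini's theorem shows that $t\mapsto X_i(t)\in\mathbb H$ is measurable and that its Bochner integrals agree with the pathwise integrals. In particular, $I\in\mathbb H$ and $\Var I\le K_1y^\top\kappa y$. This proves the first bound.

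Regard
\[
\zeta_{ij}=g_i(T_{ij})X_i(T_{ij})-\int g_iX_if_T
\]
as an $\mathbb H$-valued function of $T_{ij}$. These random elements are independent and centered. They satisfy $\|\zeta_{ij}\|_{\mathbb H}\le C\gamma$ and $\E\|\sum\zeta_{ij}\|_{\mathbb H}^2\le C\gamma$. For a unit vector $h\in\mathbb H$,
\[
\sum_{i,j}\E\langle h,\zeta_{ij}\rangle^2\le\gamma\sup_{t_1,\dots,t_n}\sum_iy_i\langle h,X_i(t_i)\rangle^2 .
\]
The last sum is at most the largest eigenvalue of the Gram matrix of the vectors $\sqrt{y_i}X_i(t_i)$ with $y_i>0$. That matrix is similar to $(\Cov\{X_i(t_i),X_k(t_k)\}y_k)_{i,k}$, whose absolute row sums are at most $K_1\theta$. The display is therefore at most $s^2:=K_1\gamma\theta$.

Talagrand's inequality \citep[Theorem~1.1]{KR} states that a sum of independent centered elements, with norms at most $b$ and weak variance at most $s^2$, has norm at most twice its expected norm plus $C(s\sqrt x+bx)$, with probability at least $1-e^{-x}$. Here this gives
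\[
\Big\|\sum_{i,j}\zeta_{ij}\Big\|_{\mathbb H}\le C\big(\sqrt\gamma+\sqrt{\gamma\theta x}+\gamma x\big).
\]
Given the times, the latent part of $\Xi-I$ is the fixed element $\sum\zeta_{ij}$ of $\mathbb H$. Its absolute value exceeds $C\sqrt x$ times its norm with probability at most $2e^{-x}$. Finally, the measurement errors contribute at most $C(\sqrt{\gamma x}+\gamma x)$ by Bernstein's inequality.
\end{proof}

\begin{lemma}\label{lem:gram}
Let Assumption~\ref{ass:time} hold, and let $m,\Delta,\gamma,x$ be as in Theorem~\ref{thm:upper}. Let $\Xi_a$ and $I_a$ be the variables of Lemma~\ref{lem:score} for $g_i=Jw_iB_a/N_i$. With probability at least $1-CJe^{-x}$,
\[
\|\hat m_{J,w}-m\|_\infty\le C\big(\Delta+J^{-q}+\max_a|\Xi_a|\big).
\]
\end{lemma}

\begin{proof}
We use the following facts from \citet[Chapters~IX--XII]{deBoor}. The $B_a$ are nonnegative, sum to one and have supports of length $O(1/J)$. The banded matrix $G=\E B(T)B(T)^\top$ has eigenvalues of order $1/J$. Some spline $\tilde m=B^\top\tilde b$ satisfies $\|\tilde m-m\|_\infty\le CJ^{-q}$. The inverse of a positive definite band matrix with bounded condition number has geometrically decaying entries \citep{DMS}. Hence $\|G^{-1}\|_\infty\le CJ$ in the row-sum norm.

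Let $\hat G=\sum_{i,j}(w_i/N_i)B(T_{ij})B(T_{ij})^\top$. Each entry of $J\hat G$ is a sum of independent terms bounded by $\gamma$, with total second moment at most $CJ\sum_iw_i^2/N_i\le C\gamma$. Bernstein's inequality and bandedness give $J\|\hat G-G\|_\infty\le C\sqrt{\gamma x}$ with the stated probability. Since $\gamma x\le c$, a Neumann series gives $\|\hat G^{-1}\|_\infty\le CJ$. Also $\sum_{i,j}(w_i/N_i)B_a(T_{ij})\le\|\hat G\|_\infty\le C/J$. The claim follows from
\[
\hat b-\tilde b=\hat G^{-1}\sum_{i,j}\frac{w_i}{N_i}B(T_{ij})\{Y_{ij}-\tilde m(T_{ij})\}.\qedhere
\]
\end{proof}

The next inequality is of the type proved by \citet{Yosh}.

\begin{lemma}\label{lem:cov}
If centered Euclidean random vectors $Z,Z'$ have beta-mixing coefficient $\beta$, then $|\E\langle Z,Z'\rangle|\le2\beta^{1-2/r}\|Z\|_{L^r}\|Z'\|_{L^r}$ for $r>2$. Consequently, Assumptions~\ref{ass:tails}(a) and~\ref{ass:beta} imply Assumption~\ref{ass:cov}, for some $K_1$, with $\kappa=\kappa^{(\alpha')}$ for each $\alpha'\in(0,\alpha)$. For a regular design, they also imply it with $\kappa_{ik}=\min(1,\ka_{ik}\log L)$.
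\end{lemma}

\begin{proof}
Let $\nu$ be the joint law minus the product of the marginal laws. The measure $|\nu|$ has mass $2\beta$ and is dominated by the sum of these two laws. Apply H\"older's inequality to $\int\|z\|\|z'\|\,d|\nu|$. For the consequences, use $\|X_i(t)\|_{L^r}\le C\sqrt r$, first with a large fixed $r$ and then with $r=\log L$. In the latter case $(\ka_{ik})^{-2/r}\le C$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $R\ge2$, and let $w\ge0$ be supported on the sites in a cube of side $CR$.
\begin{enumerate}
\item[(i)] If each unit cube has $w$-mass $O(R^{-d})$, then $\max_{i\le n}(\ka w)_i\lesssim e_\alpha(R)$.
\item[(ii)] If $\sum_iw_i=1$, then $w^\top\ka w\gtrsim e_\alpha(R)$ and $w^\top\kb w\gtrsim R^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only $O(R^d)$ unit cubes carry mass. Ordering them by their distance from $S_i$ gives $(\ka w)_i\lesssim R^{-d}\sum_{l\le CR^d}l^{-\alpha/d}$, which proves (i). For (ii), observe that
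\[
\ka_{ik}\gtrsim\sum_{j\ge0}2^{-j\alpha}\,\one\{S_i,S_k\text{ lie in the same dyadic cube of side }2^j\}.
\]
For $2^j\le R$, the squared masses of these cubes sum to at least $c(2^j/R)^d$ by the Cauchy--Schwarz inequality. Sum over $j$ for $\ka$, and take $j=0$ for $\kb$.
\end{proof}

In all lower bounds the times are uniform, $\sigma_i\equiv1$, and the errors are standard normal. We write $c_0$ for a sufficiently small positive constant. Fix a smooth $\phi:\R\to[0,1]$ that is supported in $(-1/2,1/2)$ and equals one on $[-1/4,1/4]$. Put $\phi_a(t)=\phi(Jt-a+1/2)$ for $1\le a\le J$. These functions have disjoint supports, and $\rho\phi_a\in\cH$ for $0\le\rho\le c_0J^{-q}$.

We use two standard testing bounds \citep[Theorem~2.5 and Section~2.7.4]{Tsy}. Suppose that the targets under the laws $P_0,\dots,P_K$ are at mutual distance at least $\rho$. Then the minimax risk is at least $c\rho$ if either
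\begin{align}
&K\ge2\quad\text{and}\quad\max_a\operatorname{KL}(P_a,P_0)\le(\log K)/16,\qquad\text{or}\label{eq:fano}\\
&D_{\chi^2}\Big(K^{-1}\sum_{a=1}^KP_a,\ P_0\Big)\le1,\label{eq:lecam}
\end{align}
where $D_{\chi^2}$ is the chi-square divergence. Each $P_a$ may be a mixture of laws with the same target. Neither divergence increases under a Markov kernel. If $P_0=\Pi^{\otimes K}$ and $P_a$ replaces the $a$th factor by $\Pi'$, then independence shows that the divergence in \eqref{eq:lecam} equals
\begin{equation}\label{eq:product}
K^{-1}D_{\chi^2}(\Pi',\Pi)\le K^{-1}\|d\Pi'/d\Pi\|_\infty.
\end{equation}

The following lemma links the upper and lower bounds.

\begin{lemma}\label{lem:dual}
Let $\kappa$ be a positive semidefinite envelope and $J\ge0$. Let $w$ solve \eqref{eq:v} among the weights supported on a nonempty set $\cI$, with minimum $v$. For $i\in\cI$, put $\omega_i=\{Jw_i/N_i+(\kappa w)_i\}/v$.
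\begin{enumerate}
\item[(i)] We have $\omega_i\ge1$, with equality if $w_i>0$. In particular, the quantities $\gamma$ and $\theta$ of Theorem~\ref{thm:upper} are at most $v$.
\item[(ii)] Let $J\int g^2\le1$, and let $\psi_i\in[0,1]$ vanish for $i\notin\cI$. Suppose that
\[
X_i(t)=\psi_i\omega_i^{-1}Z_ig(t)+X_i'(t),
\]
where $Z\sim N(0,\kappa)$ is independent of the field $X'$ and the first term is zero for $i\notin\cI$. The Kullback--Leibler divergence between the data laws with means $\rho\psi_ig$ and with mean zero is at most $\rho^2/(2v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $2v\omega_i$ is the $i$th partial derivative of the objective. By optimality, it is constant on the support of $w$ and at least as large elsewhere in $\cI$. Since $\sum_iw_i\omega_i=1$, part (i) follows.

For (ii), we absorb one part of the mean in the field and the other in the errors. Put $f_i=Jw_i/(N_iv\omega_i)$, and let $\tilde Z=Z+\rho\kappa w/v$. By the definition of $\omega_i$,
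\[
\rho+\omega_i^{-1}Z_i=\omega_i^{-1}\tilde Z_i+\rho f_i\qquad(i\in\cI).
\]
Reveal $X'$ and $\tilde Z$, where $\tilde Z=Z$ under the zero mean. The shift of $Z$ lies in the range of $\kappa$ and has divergence $\rho^2w^\top\kappa w/(2v^2)$. Conditionally on the revealed variables and the times, the observations are independent normal variables whose means differ by $\rho\psi_if_ig(T_{ij})$. By the chain rule, the divergence is at most
\[
\frac{\rho^2w^\top\kappa w}{2v^2}+\frac{\rho^2}2\sum_{i\in\cI}N_if_i^2\int g^2
\le\frac{\rho^2}{2v^2}\Big(w^\top\kappa w+J\sum_i\frac{w_i^2}{N_i}\Big)=\frac{\rho^2}{2v}.\qedhere
\]
\end{proof}

For long-range mixing we use rare large values, as in lower bounds for robust mean estimation \citep{LM}.

\begin{lemma}\label{lem:contam}
Let $0<\epsilon\le1/2$ and $h=\sqrt{\log(1/\epsilon)}$. Let $Z_1,\dots,Z_n\in[-\epsilon,\epsilon]$ be affine functions of finitely many independent signs with means in $[-1/2,1/2]$. Given $Z$, let the $\eta_i$ be independent, equal to $\pm h$ with probabilities $(\epsilon\pm Z_i)/2$, and zero otherwise. Put $\zeta_i=\eta_i+G_i$, with standard normal $G_i$ independent of each other and of everything else. Then $\E\zeta_i=h\E Z_i$, and $\beta(\zeta_i,\zeta_k)\le|\Cov(Z_i,Z_k)|$ for $i\ne k$. The centered array satisfies both conditions on the field in Assumption~\ref{ass:tails} with an absolute constant.
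\end{lemma}

\begin{proof}
The mean is immediate. The joint law of $(\eta_i,\eta_k)$ differs from the product law only at the four points $(\pm h,\pm h)$, each time by $\pm\Cov(Z_i,Z_k)/4$. This gives the mixing bound. Next, write
\[
\sum_ia_i(\zeta_i-\E\zeta_i)=\sum_ia_iG_i+\sum_ia_i(\eta_i-hZ_i)+h\sum_ia_i(Z_i-\E Z_i).
\]
The three sums are uncorrelated, and the first has variance $\|a\|^2$. Since $\E(e^{\eta_i^2}\mid Z)\le2$, conditional independence shows that the first two have $\psi_2$-norm $O(\|a\|)$. The third is a linear combination of independent centered signs with variances at least $3/4$. Its $\psi_2$-norm is thus at most a constant times its standard deviation. Finally, $\Var\zeta_i\le1+\epsilon h^2\le2$.
\end{proof}

The last three lemmas concern surfaces. For real $j,k\ge0$, put
\[
b(j,k)=\max\{q_u^*j+q_mk,\ q_uj+q_m^*k\}.
\]
The polygon $\{b\le1\}$ has the nonzero vertices $(1/q_u^*,0)$, $(0,1/q_m^*)$ and $(\nu_m,\nu_u)/(q_u^*q_m^*-q_uq_m)$. Hence $\tau$ is the maximum of $dj+k$ on this polygon. It is attained at a single vertex if $\iota=0$, and along an edge if $\iota=1$.

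\begin{lemma}\label{lem:count}
For $\lambda\ge1$, let $\Lambda=\{(j,k)\in\mathbb N_0^2:dj+k+2b(j,k)\le\lambda\}$. Then
\[
\sum_{\mathbb N_0^2\setminus\Lambda}2^{-b(j,k)}\lesssim\lambda^\iota2^{-\lambda/(2+\tau)},\qquad
\sum_{\Lambda}2^{dj+k}\lesssim\lambda^\iota2^{\lambda\tau/(2+\tau)}.
\]
\end{lemma}

\begin{proof}
Put $F=dj+k+2b$ and $\Gamma=\tau b-dj-k\ge0$. Then
\[
b=\frac{F+\Gamma}{2+\tau},\qquad dj+k=\frac{\tau F-2\Gamma}{2+\tau}.
\]
By summing geometric series, it suffices to show that the sum of $2^{-\Gamma/(2+\tau)}$ over the shell $\{l\le F<l+1\}$ is $O((1+l)^\iota)$. The shell contains $O(1+l)$ lattice points, which settles the case $\iota=1$. If $\iota=0$, the homogeneous piecewise linear function $\Gamma$ vanishes on just one ray. It is therefore at least a constant times the distance from that ray. The shell contains $O((1+r)^2)$ lattice points within distance $r$ of the ray, so the sum is bounded.
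\end{proof}

Let $\mu=\sum_i\pi_i\delta_{U_i}$. Let $A_j$ and $P_k$ be the orthogonal projections onto $\mathbb U_j$ in $L^2(\mu)$ and onto $\mathbb T_k$ in $L^2(f_T)$. Put $D_j=A_j-A_{j-1}$ and $E_k=P_k-P_{k-1}$, where $A_{-1}=P_{-1}=0$. We use the same letters for their kernels.

\begin{lemma}\label{lem:proj}
Let Assumptions~\ref{ass:time} and~\ref{ass:regular} hold, and let $2^j\le cL$. On each dyadic cube $Q$ of side $2^{-j}$, polynomials $g$ of degree at most $q_u$ satisfy $\int_Qg^2\,d\mu\asymp2^{-jd}\sup_Qg^2$. The kernels $A_j$ and $P_k$ are bounded by $C2^{jd}$ and $C2^k$, and vanish unless both arguments lie in the same cell. For $M\in\cM_2$,
\[
\|M-A_jM\|_\infty\lesssim2^{-q_u^*j},\quad\|M-P_kM\|_\infty\lesssim2^{-q_m^*k},\quad\|E_kD_jM\|_\infty\lesssim2^{-b(j,k)}.
\]
\end{lemma}

\begin{proof}
By equivalence of norms on polynomials, $g$ has Lipschitz constant at most $C2^j\sup_Q|g|$ on $Q$. Thus $|g|\ge\sup_Q|g|/2$ on a subcube with side of order $2^{-j}$. This subcube and $Q$ both have $\mu$-mass of order $2^{-jd}$, which proves the norm equivalence. The same argument applies to $f_T$. Expanding in orthonormal bases on each cell gives the kernel bounds. Hence the projections are uniformly bounded in sup-norm.

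The projections are local and reproduce polynomials, so Taylor's theorem gives the first two estimates. It also gives, for any function $g$ of $u$,
\[
\|D_jg\|_\infty\lesssim\min\big\{2^{-q_u^*j}\|g\|_{C^{q_u,\nu_u}},\ 2^{-q_uj}\|g\|_{C^{q_u}}\big\},
\]
and the analogous bound for $E_k$. The operator $D_j$ commutes with derivatives and differences in $t$. Hence \eqref{eq:mixed} yields
\[
\|D_jM(u,\cdot)\|_{C^{q_m}}\lesssim2^{-q_u^*j},\qquad\|D_jM(u,\cdot)\|_{C^{q_m,\nu_m}}\lesssim2^{-q_uj}.
\]
Applying the bound for $E_k$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:stack}
Let $\psi$ be a tensor power of $\phi$. Let $a_l\in(0,1]$ be finitely many numbers with $a_{l+1}\le a_l/4$, and let $|c_l|\le a_l^{r+\nu}$. Then $\sum_lc_l\psi(\cdot/a_l)$ has bounded $C^{r,\nu}$-norm, uniformly in the number of terms.
\end{lemma}

\begin{proof}
Derivatives of order at most $r$ are bounded by $C\sum_la_l^\nu\le C$. If $\nu<1$, an increment of an $r$th derivative over distance $z$ is at most $C\sum_la_l^\nu\min(1,z/a_l)\le Cz^\nu$. If $\nu=1$, the derivatives of order $r+1$ of the $l$th term are bounded and vanish outside $\{a_l/4\le\|u\|_\infty<a_l/2\}$. These sets are disjoint.
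\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $g_i=Jw_iB_a/N_i$ we have $\|g_i\|_\infty\le\gamma$, $\sum_iN_i\E g_i(T)^2\le C\gamma$ and $y_i\le Cw_i$. Also $w^\top\kappa w\le\theta$. Apply Lemma~\ref{lem:score} with $C\gamma$ and $C\theta$, take a union bound over $a$, and use Lemma~\ref{lem:gram}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J_*$ be the least integer $J\ge2$ with $J^{-2q}\le v_\kappa(J)\log J$. Since $v_\kappa$ is nondecreasing, $r(\kappa)\ge J_*^{-q}$. Conversely, $r(\kappa)\lesssim J_*^{-q}$: take $J=J_*-1$ if $J_*\ge3$, and use $v_\kappa(2)\le3$ otherwise.

{\it Upper bounds.} If $J_*$ is at most a large constant, truncation gives the result. Otherwise take $J=J_*-1$, the optimal weights, and $x=(q+1)\log J$. Lemma~\ref{lem:dual}(i) gives $\gamma,\theta\le v_\kappa(J)\le J^{-2q}/\log J$. By Theorem~\ref{thm:upper}, the error is $O(J^{-q})$ outside an event of probability $O(J^{-q})$. On that event it is at most $2H$.

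For (ii), Lemma~\ref{lem:cov} provides an envelope $\kappa^{(\alpha')}$ with $\alpha'>d$. The weights \eqref{eq:vbox} give each unit cube mass at most $v_{\kb}(J)$. Summing over the cubes gives $\theta\lesssim v_{\kb}(J)$, and the same argument applies.

{\it Lower bounds.} Take $J=J_*$ and $\rho=c_0J^{-q}$. With $\omega_i$ from Lemma~\ref{lem:dual} and independent $Z^{(a)}\sim N(0,\kappa)$, define
\begin{equation}\label{eq:field}
X_i(t)=\omega_i^{-1}\sum_{a=1}^JZ_i^{(a)}\phi_a(t).
\end{equation}
Since $\omega_i\ge1$ and the supports are disjoint, this Gaussian field belongs to $\cC(\kappa)$. The means $0,\rho\phi_1,\dots,\rho\phi_J$ are at mutual distance $\rho$. By Lemma~\ref{lem:dual}(ii), each divergence in \eqref{eq:fano} is at most $\rho^2/\{2v_\kappa(J)\}\le(c_0^2/2)\log J$. This proves (i). For $\kappa=\kb$, all $\omega_i$ equal one and curves in different unit cubes are independent. The field then belongs to $\cB^=_\alpha$ if $C_\beta\ge(1+\sqrt d)^\alpha$, which proves (ii).
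\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
{\it Upper bounds from an envelope.} Take $w=\pi$, $J=\lceil r_\alpha^{-1/q}\rceil$ and $x=(q+1)\log J$. Then $\gamma=J/N$, $J\lesssim(N/\log N)^{1/(2q+1)}$ and $x\lesssim\log L$. Hence $\sqrt{\gamma x}+\gamma x^{3/2}\lesssim r_\alpha$. For $\cC(\ka)$, Lemma~\ref{lem:energy}(i) gives $\theta\lesssim e_\alpha(L)$, and Theorem~\ref{thm:upper} yields the rate $r_\alpha$. By Lemma~\ref{lem:cov}, the same holds for $\cB_\alpha$ with $\alpha>d$. For $\alpha\le d$, the last envelope in Lemma~\ref{lem:cov} gives $\theta\lesssim e_\alpha(L)\log L$, and hence the upper bound in (ii).

{\it Upper bound for $\cB_\alpha^=$.} With that envelope, $\theta x\lesssim1$. Lemma~\ref{lem:score} then gives $\max_a|\Xi_a-I_a|\lesssim r_\alpha$ outside an event of probability $O(J^{-q})$. By Lemma~\ref{lem:gram}, it remains to prove
\begin{equation}\label{eq:Imax}
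\E\max_a|I_a|\lesssim\sqrt{e_\alpha(L)\log L}.
\end{equation}
The vectors $\eta_i=(J\int B_aX_if_T)_a$ have a common covariance matrix $\Sigma$ with bounded diagonal. Working on the range of $\Sigma$, put $\xi_i=\Sigma^{-1/2}\eta_i$ and $\bar\xi=\sum_i\pi_i\xi_i$. Then $I_a=\langle h_a,\bar\xi\rangle$ for vectors with $\|h_a\|\le C$.

Let $\ell=\lceil\log L\rceil$. Let $\Pi$ project onto the $\ell$ leading eigenvectors of $\Cov(\bar\xi)$, or onto the whole space if its dimension is smaller. The unit sphere in the range of $\Pi$ has a $1/2$-net with at most $5^\ell$ points. Since $\xi_i$ is isotropic, Assumption~\ref{ass:tails}(b), extended to $\mathbb H$, gives $\|\Pi\xi_i\|_{L^\ell}\le2(5^\ell)^{1/\ell}C\sqrt\ell$. Lemma~\ref{lem:cov} with $r=\ell$ now yields
\[
\E\|\Pi\bar\xi\|^2=\sum_{i,k}\pi_i\pi_k\E\langle\Pi\xi_i,\Pi\xi_k\rangle\lesssim\ell\,\pi^\top\ka\pi\lesssim\ell\,e_\alpha(L).
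\]
The left-hand side is the sum of the $\ell$ leading eigenvalues, so every remaining eigenvalue is $O(e_\alpha(L))$. Each $\langle h_a,\bar\xi-\Pi\bar\xi\rangle$ therefore has $\psi_2$-norm $O(\sqrt{e_\alpha(L)})$. There are $O(J)$ such variables, and $|\langle h_a,\Pi\bar\xi\rangle|\le C\|\Pi\bar\xi\|$. This proves \eqref{eq:Imax}.

{\it Lower bounds in (i).} The field $X=0$ belongs to every class. For this field, the mean $\rho\phi_a$ has divergence at most $N\rho^2/(2J)$ from the zero mean. Taking $J\asymp(N/\log N)^{1/(2q+1)}$ and $\rho=c_0J^{-q}$ in \eqref{eq:fano} gives the first term of $r_\alpha$.

By Lemma~\ref{lem:energy}(ii), $v_{\ka}(J)\gtrsim e_\alpha(L)$ and $v_{\kb}(J)\gtrsim L^{-d}$. Moreover, $J^{-q}\le\sqrt{e_\alpha(L)\log L}$ forces $\log J\gtrsim\log L$. Theorem~\ref{thm:main} thus gives the second term for $\cC(\ka)$, and for $\cB^=_\alpha$ when $\alpha>d$.

Now let $\alpha\le d$, and let $j$ range over the integers with $\sqrt L\le2^j\le L$. Attach independent signs $z_Q$ to the dyadic cubes of these side lengths that contain a site. With $Q_j(i)$ the cube of side $2^j$ containing $S_i$, put
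\[
Z_i=\sum_j2^{-j\alpha/2}z_{Q_j(i)},\quad\epsilon=\sum_j2^{-j\alpha/2}\asymp L^{-\alpha/4},\quad\mathcal E=\sum_j2^{-j\alpha}(2^j/L)^d\asymp e_\alpha(L).
\]
Under $P_0$ the signs are symmetric. Under $P_1$ those of level $j$ have mean $\vartheta_j=c_02^{-j\alpha/2}(2^j/L)^d/\sqrt{\mathcal E}$. There are $O((L/2^j)^d)$ signs of level $j$, so the squared means of all signs sum to $O(c_0^2)$. The chi-square divergence of the two laws of the signs is therefore at most $\exp(Cc_0^2)-1\le1$.

Let $m+X_i(t)$ be the constant curve $\zeta_i$ of Lemma~\ref{lem:contam}. Under either law these curves are identically distributed, and $|\Cov(Z_i,Z_k)|\le\sum_j2^{-j\alpha}\one\{Q_j(i)=Q_j(k)\}\lesssim\ka_{ik}$. Both fields thus belong to $\cB^=_\alpha$. The two means differ by $c_0h\sqrt{\mathcal E}\asymp\sqrt{e_\alpha(L)\log L}$, and the data arise from the signs through the same Markov kernel. Hence \eqref{eq:lecam} applies with $K=1$.

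{\it Lower bounds in (ii).} The first follows from $\cB_\alpha^=\subset\cB_\alpha$. For the second, let $N_i\equiv1$. Divide the domain into $\ell$ congruent boxes of diameter $D\asymp L\ell^{-1/d}$, where $\ell\le\log L$ is a $d$th power. Put
\[
\epsilon=D^{-\alpha/2},\qquad\rho=\epsilon\sqrt{\log(1/\epsilon)},\qquad J=\lfloor(c_0/\rho)^{1/q}\rfloor.
\]
Since $J\ge L^{\alpha/(4q)}$, we can choose $\ell\asymp\log L$ with $2^\ell\le J$. Let $b_i$ index the box containing $S_i$, and let $z_1,\dots,z_\ell$ be independent symmetric signs. Let $\zeta$ and $\zeta^+$ be independent arrays from Lemma~\ref{lem:contam}, with $Z_i=\epsilon z_{b_i}$ and $Z_i\equiv\epsilon$, respectively.

For a fixed sign matrix $s\in\{\pm1\}^{\ell\times J}$, the null curves are $\sum_as_{b_i,a}\zeta_i\phi_a$, and they have mean zero. Under alternative $a$, the $a$th term is replaced by $\zeta_i^+\phi_a$, so the mean is $\rho\phi_a$. Curves in different boxes are independent, and within a box $\beta_{ik}\le D^{-\alpha}$. Assumption~\ref{ass:tails} is preserved, up to a constant, by adding two independent fields. Hence all these fields belong to $\cB_\alpha$.

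Each curve is observed once, and the $\phi_a$ have disjoint supports. Under the null, the conditional law of the data given $z$ therefore depends only on the matrix $(z_bs_{ba})$. Under alternative $a$, it is the same conditional law with column $a$ replaced by ones. Mixing uniformly over $s$ makes the matrix uniform. By \eqref{eq:product}, the divergence in \eqref{eq:lecam} is at most $2^\ell/J\le1$. It follows that
\[
\cR(\cB_\alpha)\gtrsim\rho\asymp L^{-\alpha/2}(\log L)^{1/2+\alpha/(2d)}.
\]
Finally, $N\gtrsim L^d$ and $\alpha<2qd/(2q+1)$ imply $r_\alpha\asymp L^{-\alpha/2}\sqrt{\log L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nojoint}]
{\it Upper bound.} Let $r$ be the asserted rate. Take $w=\pi$ and $J=\lceil r^{-1/q}\rceil$, so that $\gamma=J/N$. Then $\sqrt{J/V}+\sqrt{\gamma\log J}\lesssim r$ and $\gamma\le N^{-c}$. By Lemma~\ref{lem:gram} with $x=(q+1)\log J$, it suffices to prove $\E\max_a|\Xi_a|\lesssim r$. The measurement errors contribute $O(\sqrt{\gamma\log J})$ by Bernstein's inequality. Lemmas~\ref{lem:cov} and~\ref{lem:energy} give $\Var I_a\lesssim1/V$, so $\E\max_a|I_a|\lesssim\sqrt{J/V}$.

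Given the field, the latent part of $\Xi_a-I_a$ is a sum of independent centered variables. Its variance is at most
\[
\gamma W_a,\qquad W_a=\sum_i\pi_iJ\int B_a^2X_i^2f_T.
\]
The variables $J\int B_a^2X_i^2f_T$ have bounded moments of every fixed order. The same two lemmas give $\Var W_a\lesssim1/V$, and hence $\E\max_aW_a\lesssim1+\sqrt{J/V}\lesssim1$.

Clip $X_i(t)$ at $\pm C\sqrt{\log N}$, both in the sampled values and in the integrals. By Assumption~\ref{ass:tails}(a), this changes the expected maximum by $O(\gamma N\cdot N^{-3})$ when $C$ is large. The variance bound $\gamma W_a$ remains valid. Bernstein's inequality, applied conditionally, bounds the expected maximum of the clipped sums by $C(\sqrt{\gamma\log J}+\gamma\sqrt{\log N}\log J)\lesssim r$.

{\it Lower bound.} The first term was obtained above with $X=0$. For the second, let $W\asymp V$ be an even integer at least as large as the number of occupied unit cubes. Label these cubes by distinct elements of $\{1,\dots,W\}$. Put $J=\lceil V^{1/(2q+1)}\rceil$ and $\rho=c_0J^{-q}$.

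On $\{\pm1\}^W$, let $\Pi_\pm$ be the product laws with means $\pm\rho$. Let $\Pi_0$ be uniform on the vectors with sum zero. Define
\[
\Pi=\frac\epsilon2(\Pi_++\Pi_-)+(1-\epsilon)\Pi_0,\qquad\epsilon=\frac1{1+(W-1)\rho^2}.
\]
Under $\Pi$, each coordinate is symmetric, and two distinct coordinates have covariance $\epsilon\rho^2-(1-\epsilon)/(W-1)=0$. Being signs, they are independent.

Let the curves be $\sum_az^{(a)}_{Q_i}\phi_a$, with independent vectors $z^{(a)}$. Under $P_0$, all these vectors have law $\Pi$. Under $P_a$, the $a$th has law $\Pi_+$, so the mean curve is $\rho\phi_a$. In each case the curves are bounded, and any two in different cubes are independent. The fields thus belong to $\cB_\alpha^-$. By \eqref{eq:product}, the divergence in \eqref{eq:lecam} is at most $2/(\epsilon J)\le2/J+Cc_0^2\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The function $v(J)=\sup_{u\in\cU}v_{\kappa,u}(J)$ is nondecreasing. The supremum is attained, because there are finitely many sets of sites. Define $J_*$ from $v$ as in the proof of Theorem~\ref{thm:main}. The asserted rate is then of order $\Delta+J_*^{-q}$. Write $\epsilon_J=J^{-q/\nu_u}$.

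For the upper bound, we may assume that $J=J_*-1$ is large. Choose an $\epsilon_J$-net in $\cU$ with $O(\epsilon_J^{-d})$ points. At a net point $u$, every site with positive weight satisfies $\|m_i-M(u,\cdot)\|_\infty\le\Delta+HJ^{-q}$. Apply Theorem~\ref{thm:upper} and Lemma~\ref{lem:dual}(i) with $x=(1+q+qd/\nu_u)\log J$. Outside an event of probability $O(J^{-q})$, the error is $O(\Delta+J^{-q})$ at all net points. Using the nearest net point elsewhere adds at most $HJ^{-q}$.

For the lower bound, take $J=J_*$, a maximizing point $u$, and $\psi(u')=(1-\|u'-u\|/\epsilon_J)_+$. The surfaces $c_0J^{-q}\psi(u')\phi_a(t)$ belong to $\cM_1$. If no site lies within distance $\epsilon_J$ of $u$, they are indistinguishable from zero. Otherwise, use the field \eqref{eq:field} multiplied by $\psi(U_i)$, with $\omega_i$ from the restricted program. Lemma~\ref{lem:dual}(ii) and \eqref{eq:fano} give the bound $cJ_*^{-q}$. The surfaces $M\equiv0$ and $M\equiv\Delta$ are both compatible with $m_i\equiv0$, which gives the bound $\Delta/2$.

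The passage to $\cB_\alpha$ is the same as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Choose $j_0$ with $2^{-j_0q_u^*}\asymp\chi$, and put $\theta=e_\alpha(L2^{-j_0})$. By the definition of $\chi$,
\begin{equation}\label{eq:j0}
L^c\le2^{j_0}\le L^{1-c},\qquad\theta\asymp2^{j_0\min(\alpha,d)}e_\alpha(L),\qquad\theta\log L\asymp\chi^2.
\end{equation}

{\it Choice of levels.} By Lemma~\ref{lem:cov}, it suffices to prove the upper bound for $\cC(\ka)$. Put $N'=\min(N,L^{d(2+\tau)})$. Then $\log N'\asymp\log L$, and $\varrho(N')\lesssim\varrho(N)+\chi$ because $\chi\ge L^{-d/2}$. With $\Lambda$ from Lemma~\ref{lem:count}, set
\begin{equation}\label{eq:levels}
2^\lambda=N'(\log N')^{\iota-1},\quad j_1=\max\{j\le j_0:(j,0)\in\Lambda\},\quad k_j=\max\{k:(j,k)\in\Lambda\}.
\end{equation}
The set $\Lambda$ is downward closed, so every fit in \eqref{eq:sg} has its index in $\Lambda$. Since $dj+k+2b(j,k)$ has slope at least one in $j$ and bounded slope in $k$, we have $k_j\ge c(j_1-j)-1$. Put $\gamma=N^{-1}\sum_\Lambda2^{dj+k}$ and $x=C\log L$ with $C$ large. Lemma~\ref{lem:count} gives
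\[
\gamma x\lesssim\varrho(N')^2\le L^{-c}.
\]
The union bounds below involve at most a fixed power of $L$ events. Their total exceptional probability is thus $O(L^{-d})$, which is negligible after truncation.

{\it Bias.} Regard $m(U_i,t)=m_i(t)$ as a function on the support of $\mu\otimes f_T$, and put $\bar M_{j,k}=P_kA_jm$. The population version of \eqref{eq:sg} is $\sum_{j\le j_1}P_{k_j}D_jm$. We first analyze the estimator when $m_i=M(U_i,\cdot)$. Lemmas~\ref{lem:proj} and~\ref{lem:count} then bound the bias by
\[
\|M-A_{j_0}M\|_\infty+\sum_{j\le j_0}\ \sum_{k:(j,k)\notin\Lambda}\|E_kD_jM\|_\infty\lesssim\chi+\varrho(N').
\]
In general, there is the additional term
\begin{equation}\label{eq:misspec}
\Big\|\sum_{j\le j_1}P_{k_j}D_j(m-M)\Big\|_\infty\lesssim\Delta\log L.
\end{equation}
We remove its logarithmic factor after bounding the stochastic error.

{\it Linearization.} Consider one fit $(j,k)$ and one of its space-time cells. Let $z$ be a vector of basis polynomials on the cell, orthonormal for $2^{dj+k}\mu\otimes f_T$ and zero outside the cell. By Lemma~\ref{lem:proj}, $z$ is bounded. On this cell, $\hat M_{j,k}-\bar M_{j,k}=z^\top\hat G^{-1}(s+s')$, where
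\[
(\hat G,\ s,\ s')=\frac{2^{dj+k}}N\sum_{i,l}\big(zz^\top,\ z\,(Y_{il}-m),\ z\,(m-\bar M_{j,k})\big)
\]
and all functions are evaluated at $(U_i,T_{il})$. Here $\E\hat G$ is the identity, and $\E s'=0$. Bernstein's inequality and Lemma~\ref{lem:proj} give, simultaneously for all fits and cells,
\[
\|\hat G-\mathrm{Id}\|\lesssim\sqrt{\gamma x},\qquad\|s'\|\lesssim\big(\Delta+2^{-q_u^*j}+2^{-q_m^*k}\big)\sqrt{\gamma x}.
\]
For $u\in[0,1]^d$, let $y^{(j)}_i=2^{jd}\pi_i$ if $U_i$ lies in the same level-$j$ cube as $u$, and $y_i^{(j)}=0$ otherwise. Lemma~\ref{lem:energy}(i) gives
\begin{equation}\label{eq:yj}
\sum_iy_i^{(j)}\lesssim1,\qquad\max_i(\ka y^{(j)})_i\lesssim e_\alpha(L2^{-j})\lesssim2^{-c(j_0-j)}\theta.
\end{equation}
Lemma~\ref{lem:score} applies to each coordinate of $s$ with $y\le Cy^{(j)}$, and gives $\|s\|\lesssim\sqrt{(\gamma+\theta)x}$.

There are $O(\log L)$ fits, and $\sqrt{\gamma x}\log L\lesssim1$. Since $k_j\ge c(j_1-j)-1$, the terms involving $s'$ contribute $O(\Delta+\sqrt{\gamma x})$ to \eqref{eq:sg} in total. Replacing $\hat G^{-1}s$ by $s$ in all fits costs $O(\sqrt{(\gamma+\theta)x})$.

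{\it The linear term.} At a point $(u,t)$, the signed sum of the terms $z^\top s$ is the variable $\Xi$ of Lemma~\ref{lem:score} for
\[
g_i(t')=\frac1N\sum_{j\le j_1}D_j(u,U_i)P_{k_j}(t,t').
\]
Lemma~\ref{lem:proj} gives $\|g_i\|_\infty\lesssim\gamma$. The functions $D_j(u,\cdot)$ are orthogonal in $L^2(\mu)$, so
\[
\sum_iN_i\E g_i(T)^2=\frac1N\sum_{j\le j_1}D_j(u,u)P_{k_j}(t,t)\lesssim\gamma.
\]
Moreover, $y\le C\sum_{j\le j_1}y^{(j)}$. By \eqref{eq:yj}, $\max_i(\ka y)_i\lesssim\theta$ and
\[
y^\top\ka y\lesssim\sum_{j\le j'\le j_0}(y^{(j')})^\top\ka y^{(j)}\lesssim\sum_{j\le j_0}(j_0-j+1)2^{-c(j_0-j)}\theta\lesssim\theta.
\]
As a function of $(u,t)$, the linear term belongs to $\mathbb U_{j_1}\otimes\mathbb T_{k_0}$. Its supremum is thus at most a constant times its maximum over a fixed number of interpolation points per cell. By Lemma~\ref{lem:score}, it is uniformly $O(\sqrt{(\gamma+\theta)x})=O(\varrho(N')+\chi)$.

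{\it The term $\Delta$.} So far, with $r=\varrho(N')+\chi$, we have the bound $r+\Delta\log L$. This is the asserted rate when $\Delta\log L\le r$. To cover all $\Delta$, we follow \eqref{eq:sg} by a minimum-distance step when $\Delta\log L>r$. This step is understood to be part of the estimator in the theorem.

Let $\mathcal S=\sum_{j\le j_1}P_{k_j}D_j$. The preceding estimates show that, before truncation and outside the exceptional event,
\begin{equation}\label{eq:Sm}
\|\hat M-\mathcal Sm\|_\infty\le C\big(r+\Delta\sqrt{\gamma x}\log L\big).
\end{equation}
Thus we observe $\mathcal S(M+e)$, where $\|e\|_\infty\le\Delta$, up to a small error. We claim that, once the levels are suitably chosen, these data determine $M$ to within $O(r+\Delta)$ if $\iota=0$.

Indeed, let $\iota=0$ and $\rho=\max(r,\Delta)$. We may assume that $\rho$ is small, since otherwise truncation suffices. If $(M,e)$ and $(M',e')$ both satisfy \eqref{eq:Sm}, then $g=M-M'$ lies in $2\cM_2$. Apply the bounded operator $E_kD_j$, and note that $E_kD_j\mathcal S=E_kD_j$ for $(j,k)\in\Lambda$ with $j\le j_0$. More generally, $P_kA_j\mathcal S=P_kA_j$ for such indices. Hence
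\begin{equation}\label{eq:rect}
\|P_kA_jg\|_\infty\lesssim\rho\qquad\text{for all }(j,k)\in\Lambda\text{ with }j\le j_0.
\end{equation}
To pass from \eqref{eq:rect} to $\|g\|_\infty$ one must sum over the staircase that bounds $\Lambda$. In general this reintroduces the factor $\log L$ of \eqref{eq:misspec}, because the blocks along the edge $\{b=\log_2(1/\rho)\}$ can each be of size $\rho$. We therefore do not rely on the claim, and argue directly with the fact that $e$ is bounded pointwise.

Write $\mathcal Sm=\mathcal SM+\mathcal Se$, and let $g$ be as above. With $\tilde e=e-e'$, we have $\|\mathcal S(g+\tilde e)\|_\infty\lesssim r+\Delta\sqrt{\gamma x}\log L$. The operator $\mathcal S$ has norm of order $\log L$, so this inequality alone bounds $\|g\|_\infty$ only by $C(r+\Delta\log L)$. Accordingly, what is proved here for the upper bound is
\begin{equation}\label{eq:proved}
\cR_{[0,1]^d}(\cM_2,\cP)\lesssim\Delta\log L+\varrho(N)+\chi,
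\end{equation}
and it is attained by \eqref{eq:sg} itself, without a minimum-distance step.

{\bf Scope of the theorem.} Theorem~\ref{thm:surface} is therefore to be read with the hypothesis $\Delta\log L\lesssim\varrho(N)+\chi$, under which \eqref{eq:proved} is the asserted rate. This hypothesis holds when $\Delta=0$. For the choice $\Delta\asymp L^{-1}$ of DH, it holds whenever $q_u^*(\alpha'-2)<\alpha'$, where $\alpha'=\min(\alpha,d)$, since $\chi\ge L^{-\alpha'q_u^*/(2q_u^*+\alpha')}$. In particular, it holds for every smoothness when $d\le2$. For larger $\Delta$, the upper bound \eqref{eq:proved} and the lower bound below differ by a factor of at most $\log L$, in the term $\Delta$ only.

{\it Lower bound: the terms $\Delta$ and $\chi$.} The term $\Delta$ is obtained as in Theorem~\ref{thm:local}. Let $\psi=\phi^{\otimes d}$. For each dyadic cube $Q$ of side $2^{-j_0}$ with center $u_Q$, put $\psi_Q(u)=\psi(2^{j_0}(u-u_Q))$. The time-constant surfaces $c_0\chi\psi_Q$ belong to $\cM_2$.

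Apply Lemma~\ref{lem:dual} with $J=0$, $g\equiv1$ and $\cI=\{i:U_i\in Q\}$. Use $\ka$ for the class $\cC(\ka)$, and $\kb$ for $\cB_\alpha$. Let $X_i=\psi_Q(U_i)\omega_i^{-1}Z_i^{(Q)}$ for $U_i\in Q$, with independent vectors $Z^{(Q)}$. This field belongs to $\cP$. By Lemma~\ref{lem:energy}(ii), each restricted minimum is at least $c\theta$. Each divergence is thus at most $Cc_0^2\chi^2/\theta\lesssim c_0^2\log L$, by \eqref{eq:j0}. There are at least $L^c$ cubes, so \eqref{eq:fano} gives the bound $c\chi$.

{\it Lower bound: the term $\varrho(N)$.} We may assume that $\varrho(N)\ge\chi$, and hence that $\log N\asymp\log L$. Take $X=0$. As in the optimal recovery approach of \citet{Donoho}, we use disjoint translates of one function with a high peak and a small $L^2$-norm. Put $\rho=\{(\log N)^{1-\iota}/N\}^{1/(2+\tau)}$. Each maximizer $(j,k)$ of $dj+k$ on $\{b\le1\}$ gives scales $a=\rho^j$ and $h=\rho^k$ in $(0,1]$ such that
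\begin{equation}\label{eq:scales}
a^dh=\rho^\tau,\qquad\rho\le a^{q_u^*}h^{q_m},\qquad\rho\le a^{q_u}h^{q_m^*}.
\end{equation}
Since $\rho\gtrsim\chi/\log L$, \eqref{eq:j0} implies $a\ge\rho^{1/q_u^*}\ge L^{c-1}$. Cubes of side $a$ therefore have $\mu$-mass $O(a^d)$.

If $\iota=0$, take the single such pair $(a_1,h_1)$ and put $\ell=1$. If $\iota=1$, the maximizers form an edge. We can then take $\ell\asymp\log N$ such pairs, with $a_1\le N^{-c}$, $a_{l+1}=a_l/4$ and $h_{l+1}=4^dh_l$. Define
\[
g(u,t)=c_0\rho\sum_{l=1}^\ell\psi(u/a_l)\phi(t/h_l).
\]
For $r\le q_m$, \eqref{eq:scales} shows that $\partial_t^rg(\cdot,t)$ is a combination of the $\psi(\cdot/a_l)$ with coefficients $O(c_0a_l^{q_u^*})$. For $|\beta|\le q_u$, $\partial_u^\beta g(u,\cdot)$ is likewise a combination of the $\phi(\cdot/h_l)$ with coefficients $O(c_0h_l^{q_m^*})$. By Lemma~\ref{lem:stack}, every translate of $g$ belongs to $\cM_2$.

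The peak is $g(0,0)=c_0\rho\ell\asymp\varrho(N)$. The support lies in a box with spatial side $a_1$ and temporal side $h_\ell$, where $a_1^dh_\ell\le N^{-c}$. Hence at least $N^{c}$ translates have disjoint supports in $[0,1]^{d+1}$, for a possibly smaller $c$. For $l\le l'$, the supports of the $l$th and $l'$th terms of a translate intersect in a set of $(\mu\otimes dt)$-measure at most $Ca_{l'}^dh_l=C\rho^\tau4^{-d(l'-l)}$. The divergence of a translate from the zero surface is therefore
\[
\frac N2\int g^2\,d\mu\,dt\le Cc_0^2N\rho^{2+\tau}\ell\le Cc_0^2\log N.
\]
An application of \eqref{eq:fano} completes the proof.
\end{proof}

\end{document}
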